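\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ini}{\textnormal{in}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of equilibration for aggregation-diffusion equations with weak interaction forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shu's theorem that symmetric, sub-critical solutions of one-dimensional aggregation-diffusion equations converge to the steady state, even when the attractive potential is bounded. A maximum principle for the second primitive of the density confines the solution to a fixed interval for all time. On such an interval, a convexity inequality bounds the excess energy by the square root of its dissipation rate. The excess energy is therefore $O(1/t)$, which improves the original rate.
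\end{abstract}

\section{Introduction}

We study the large time behavior of the aggregation-diffusion equation
\begin{equation}\label{eq}
\partial_t\rho=\partial_{xx}(\rho^m)+\partial_x\big(\rho\,(W'*\rho)\big),\quad t\ge0,\quad x\in\R.
\end{equation}
The unknown $\rho(t,\cdot)$ is a probability density. Its particles attract each other through an even potential $W$ with $W'>0$ on $(0,\infty)$, and degenerate diffusion with exponent $m>2$ pushes them apart. The equation is the 2-Wasserstein gradient flow \cite{AGS} of the energy
\begin{equation}
E[\rho]=\cS[\rho]+\cI[\rho],\quad \cS[\rho]=\frac1{m-1}\int\rho^m\rd x,\quad \cI[\rho]=\frac12\int (W*\rho)\,\rho\rd x,
\end{equation}
and we write $E(t)=E[\rho(t,\cdot)]$. The question is whether solutions \emph{equilibrate}, that is, approach the steady state. This is hardest for \emph{weakly confining} potentials, meaning bounded ones, because mass can then be sent to infinity at finite cost in energy.

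The earlier results closest to ours are the following.
\begin{itemize}
\item Energy minimizers are constructed in \cite{Bed,CHVY}. Carrillo, Hittmeir, Volzone and Yao \cite{CHVY} show by continuous Steiner symmetrization that steady states are radially decreasing. Delgadino, Yan and Yao \cite{DYY} prove uniqueness for $m\ge2$, using an interpolation between radially decreasing densities along which $E$ is convex.
\item Shu \cite{Shu} proves equilibration of \eqref{eq} at an algebraic rate, for a class of potentials that includes weakly confining ones. That proof first bounds the first moment, by means of two symmetrization curves and a local clustering lemma. It then estimates the dissipation with a third symmetrization curve and a perturbation of the interpolation of \cite{DYY}. A second perturbation argument handles the tails.
\item Kim and Yao \cite{KY} obtain exponential convergence by mass comparison, for radial solutions and potentials of Newtonian type. Deng \cite{Deng} recently obtained a uniform support bound and exponential convergence for \eqref{eq}, using free boundary regularity and linearization. There $W$ is smooth and $WW'\to\infty$ at infinity, which excludes weakly confining potentials.
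\end{itemize}

This paper reproves the theorem of \cite{Shu}, with a better rate, from two observations. First, the function $\int(x-z)_+\rho(t,x)\rd x$ stays below an explicit barrier that vanishes for large $z$, so there are no tails to control. Second, the convexity discovered in \cite{DYY} can be applied directly to a density that is not radially decreasing. If each component of each superlevel set is dilated about its own midpoint, the presence of several components only helps in the estimate of the internal energy. The error in the interaction energy is controlled by the size of the midpoints, and hence by the dissipation. We need no curves of densities and no regularity theory for \eqref{eq}.

Section 2 states the theorem, and section 3 reduces it to two estimates. These are proved in sections 4 and 5 and combined in section 6. Section 7 contains closing comments.

\section{The main result}

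Let $\rho_\ini=\rho(0,\cdot)$. The assumptions are those of \cite{Shu}.
\begin{itemize}
\item {\bf (A1)} $W$ is even, $W(0)=0$, and $W'>0$ on $(0,\infty)$.
\item {\bf (A2)} There are $\alpha\ge\beta>0$ and $c_\alpha,C_\beta>0$ such that
\[
\lambda(x):=c_\alpha(1+x)^{-\alpha}\le W'(x)\le C_\beta(1+x)^{-\beta},\quad x>0.
\]
\item {\bf (A3)} $W'''$ is bounded on $(0,\infty)$.
\item {\bf (A4)} $m>\max\{2,\alpha\}$.
\item {\bf (A5)} $\rho_\ini$ is an even probability density with compact support.
\item {\bf (A6)} With $\rho_{\infty,s}$ denoting the centered steady state of mass $s$,
\[
E(0)<\frac14\lim_{x\to\infty}W(x)+2E[\rho_{\infty,1/2}].
\]
\end{itemize}
We set $\rho_\infty=\rho_{\infty,1}$ and $E_\infty=E[\rho_\infty]$.

\begin{theorem}\label{thm_main}
Assume {\bf (A1)}--{\bf (A6)}. There is $C>0$ such that the solution of \eqref{eq} satisfies
\begin{equation}\label{rate}
E(t)-E_\infty\le \frac{C}{1+t},\quad t\ge0.
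\end{equation}
In particular, $E(t)-E_\infty\le C(1+t)^{-1/\gamma}$ with $\gamma=2+\alpha+4\frac{\alpha^2}{\beta}+\frac{\alpha^3}{\beta^2}$.
\end{theorem}

The last assertion is Theorem 2.1 of \cite{Shu}. Our argument uses the upper bound in {\bf (A2)} only through the boundedness of $W'$. It does not use {\bf (A3)} beyond the background facts in section 3.1.

\section{Notations and outline of the proof}

\subsection{Notations}

We write $L=\|W'\|_{L^\infty}$, $V=W*\rho$ and $P(h)=\frac m{m-1}h^{m-1}$. The function $P$ is increasing and convex on $[0,\infty)$. If a probability density $\rho$ satisfies
\begin{equation}\label{xi}
\rho^m\in W^{1,1}(\R),\qquad (\rho^m)'+\rho V'=\rho\,\xi\quad\text{for some }\xi\in L^2(\rho\rd x),
\end{equation}
its dissipation rate is $D[\rho]=\int\xi^2\rho\rd x$. Otherwise $D[\rho]=\infty$. A density with $D[\rho]<\infty$ is continuous and vanishes at infinity, and $\|\rho\xi\|_{L^1}\le D[\rho]^{1/2}$.

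The statement of Theorem \ref{thm_main} presupposes a solution and a steady state. We take them from the same sources as \cite{Shu}, and use only the following properties.
\begin{itemize}
\item \emph{The solution} is the gradient flow of $E$ \cite[Chapter 11]{AGS}; note that $W+Cx^2$ is convex for large $C$, by {\bf (A1)}--{\bf (A3)}. It is a weakly continuous curve of even probability densities with finite second moments. It solves $\partial_t\rho=\partial_x(\rho\xi)$ in the sense of distributions, and
\begin{equation}\label{EDI}
E(t_2)+\int_{t_1}^{t_2}D[\rho(t,\cdot)]\rd t\le E(t_1),\quad 0\le t_1\le t_2.
\end{equation}
Our proof applies to any solution with these properties.
\item \emph{The steady state} $\rho_{\infty,s}$ is the minimizer of $E$ among non-negative densities of mass $s$, which is unique up to translation \cite{Bed,CHVY,DYY}. It is continuous, compactly supported, even, and non-increasing on $[0,\infty)$. The function $P(\rho_{\infty,s})+W*\rho_{\infty,s}$ is constant on its support.
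\end{itemize}
Everything else is proved below.

\subsection{Outline of the proof}

Theorem \ref{thm_main} follows from two independent estimates. The first concerns the dynamics.

\begin{theorem}\label{thm_supp}
Assume {\bf (A1)}--{\bf (A6)}. There is $R>0$ such that $\supp\rho(t,\cdot)\subset[-R,R]$ for all $t\ge0$.
\end{theorem}

The second is a functional inequality.

\begin{theorem}\label{thm_diss}
Assume {\bf (A1)}--{\bf (A4)} and let $R>0$. There is $C_R>0$ such that every probability density $\rho$ supported in $[-R,R]$ with $\int x\rho\rd x=0$ satisfies
\begin{equation}\label{diss}
E[\rho]-E_\infty\le C_R\,D[\rho]^{1/2}.
\end{equation}
\end{theorem}

\section{Uniform estimate of the support}

We first show that some mass stays near the origin. This is Lemma 3.5 of \cite{Shu}, and the proof is a shortened form of the one given there.

\begin{lemma}\label{lem_core}
There are $R_1,\delta>0$ such that $\supp\rho_\ini\subset[-R_1,R_1]$ and $\int_{-R_1}^{R_1}\rho(t,x)\rd x\ge\delta$ for all $t\ge0$.
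\end{lemma}

\begin{proof}
By {\bf (A5)} and {\bf (A6)}, for large $R_1$ the inclusion holds and
\[
E(0)<E_1:=2E[\rho_{\infty,1/2}]+\tfrac14W(2R_1).
\]
Let $q=\int_{|x|>R_1}\rho(t,x)\rd x\le1$. The restrictions of $\rho(t,\cdot)$ to $\{x>R_1\}$ and $\{x<-R_1\}$ each have the form $q\sigma$ with $\int\sigma\rd x=1/2$, and $E[q\sigma]\ge q^mE[\sigma]\ge q^mE[\rho_{\infty,1/2}]$. The two pieces are at least $2R_1$ apart, and $W\ge0$. Hence
\[
E(0)\ge E(t)\ge2q^mE[\rho_{\infty,1/2}]+\frac{q^2}4W(2R_1)\ge q^mE_1 .
\]
We may take $\delta=1-(E(0)/E_1)^{1/m}$.
\end{proof}

In \cite{Shu} the equation is tested against one convex function. We test it against all the functions $(x-z)_+$ and apply the maximum principle in $z$. This resembles the mass comparison of \cite{KY}, with one more integration.

\begin{proof}[Proof of Theorem \ref{thm_supp}]
{\bf STEP 1}: the second primitive. Define
\[
N(t,z)=\int(x-z)_+\rho(t,x)\rd x,\quad M(t,z)=\int_z^\infty\rho(t,x)\rd x,
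\]
so that $\partial_zN=-M$ and $\partial_{zz}N=\rho$. By \eqref{EDI}, the flux $\rho\xi$ belongs to $L^1_{\rm loc}([0,\infty);L^1(\R))$. Approximating $(x-z)_+$ by test functions, we obtain
\begin{equation}\label{Nint}
N(t_2,z)-N(t_1,z)=-\int_{t_1}^{t_2}\int_z^\infty\rho\xi\rd x\rd t .
\end{equation}
Almost every $t$ is a Lebesgue point of $t\mapsto\rho\xi\in L^1(\R)$ at which $D[\rho(t,\cdot)]<\infty$. At such a time $N(t,\cdot)\in C^2(\R)$, and \eqref{xi} gives, for every $z$,
\begin{equation}\label{Nt}
\partial_tN(t,z)=\rho(t,z)^m-\int_z^\infty\!\int_{-\infty}^zW'(x-y)\rho(t,y)\rho(t,x)\rd y\rd x .
\end{equation}
Here the pairs with $x,y>z$ have cancelled because $W'$ is odd.

{\bf STEP 2}: the barrier. Since $m>\alpha$, we can fix $R\ge3R_1$ with
\begin{equation}\label{Rchoice}
(6/R)^m\le3\eta,\quad\text{where }\eta:=\delta\lambda(3R).
\end{equation}
Define
\[
B(z)=R\Big(1-\frac zR\Big)_+^3,\qquad g(t)=\sup_{z\in\R}\big(N(t,z)-B(z)\big).
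\]
The function $B$ is $C^2$. The difference $N-B$ tends to $-\infty$ as $z\to-\infty$, and to $0$ as $z\to+\infty$. Thus $g$ is finite and non-negative, and it is locally absolutely continuous by \eqref{Nint}. Since $N(t,R)\le g(t)$ and $\rho$ is even, it is enough to prove that $g\equiv0$.

If $g(t)>0$, the supremum is attained at some $z$. With $u=(1-z/R)_+$, the first derivative test gives
\begin{equation}\label{touch}
3u^2=M(t,z)\le1,\quad\text{so that}\quad u<\frac23\quad\text{and}\quad z>\frac R3\ge R_1 .
\end{equation}
Since $N(0,z)=0$ for $z\ge R_1$, this already shows that $g(0)=0$.

{\bf STEP 3}: the maximum principle. Let $t>0$ be a time as in STEP 1 at which $g$ is differentiable. If $g(t)=0$, then $g'(t)=0$. Otherwise, take $z$ as in \eqref{touch}. The function $g-N(\cdot,z)$ has a minimum at $t$, so $g'(t)=\partial_tN(t,z)$. The second derivative test gives $\rho(t,z)\le B''(z)=6u/R$. Hence, by \eqref{Rchoice} and $m\ge2$,
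\[
\rho(t,z)^m\le3\eta u^2=\eta M(t,z).
\]
The integrand in \eqref{Nt} is non-negative. Keeping only $x<2R$ and $|y|\le R_1$, and using Lemma \ref{lem_core}, we see that the double integral is at least $\eta\,(M(t,z)-M(t,2R))$. Therefore
\[
g'(t)\le\eta M(t,2R)\le\frac\eta RN(t,R)\le\frac\eta R\,g(t).
\]
Thus $g'\le\eta g/R$ almost everywhere, and Gr\"onwall's inequality gives $g\equiv0$.
\end{proof}

\section{Energy dissipation rate estimate}

In this section $\rho$ is as in Theorem \ref{thm_diss}. We may assume that $D:=D[\rho]<\infty$. Then $\rho$ is continuous, the pressure $p=P(\rho)$ is locally absolutely continuous on $\{\rho>0\}$, and $\xi=p'+V'$ there.

\subsection{Layers}

The region under the graph of $\rho$,
\[
\Omega=\{\omega=(x,h):0<h<\rho(x)\},
\]
is a probability space with the Lebesgue measure $\mathrm{d}\omega$. The coordinate $x$ has density $\rho$, and the coordinate $h$ has density $\ell(h)=|\{\rho>h\}|$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$. Then
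\[
\|\xi\|=D^{1/2},\qquad \cS[\rho]=\int_\Omega P(h)\rd\omega,
\]
and $p'\in L^2(\Omega)$ because $|V'|\le L$.

For $\omega=(x,h)\in\Omega$, let $I=(c-r,c+r)$ be the component of $\{\rho>h\}$ that contains $x$, and put
\[
y=x-c,\quad\text{so that}\quad |y|<r\le R.
\]
The endpoints of $I$ are semicontinuous in $\omega$, so $c$, $r$ and $y$ are Borel functions on $\Omega$. We call $I\times\{h\}$ a \emph{layer}, and write $\langle\cdot\rangle$ for the average over a layer or over a product of two layers. By Fubini's theorem, an integral over $\Omega$ or $\Omega^2$ is unchanged when the integrand is replaced by this average. On $\Omega^2$, the subscripts $1$ and $2$ refer to the two factors.

If $F$ is absolutely continuous on $\bar I$, integration by parts gives
\begin{equation}\label{ibp}
\langle yF'\rangle=\frac{F(c-r)+F(c+r)}2-\langle F\rangle .
\end{equation}
Since $p=P(h)$ at both ends of $I$, we have
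\begin{equation}\label{pressure}
\langle p'\rangle=0,\qquad\langle yp'\rangle=-\langle p-P(h)\rangle .
\end{equation}

\subsection{Three lemmas}

The first lemma says that the layers are almost centered when $D$ is small. It is an infinitesimal form of the continuous Steiner symmetrization of \cite{CHVY}, with speed proportional to $c$ as in \cite[section 4.5]{Shu}. Subtracting a quadratic from $W$ is a device of Yan and Yao \cite{YY}.

\begin{lemma}\label{lem_center}
Let $\kappa=\lambda(2R)/(2R)$. Then $\kappa\|c\|\le D^{1/2}$.
\end{lemma}

\begin{proof}
The function $Q(z)=W'(z)-\kappa z$ is odd, and non-negative on $(0,2R]$. Fix two layers and let $d=c_1-c_2$. On their product, $x_1-x_2$ takes values in $[-2R,2R]$ and has density $\psi(\cdot-d)$, where the trapezoidal function $\psi$ is even and non-increasing on $[0,\infty)$. Hence
\[
d\,\langle Q(x_1-x_2)\rangle=\int_0^{2R}Q(z)\;d\cdot\big(\psi(z-d)-\psi(z+d)\big)\rd z\ge0,
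\]
that is, $d\,\langle W'(x_1-x_2)\rangle\ge\kappa d^2$. Using $\langle p'\rangle=0$ and then symmetrizing, we find
\[
\begin{split}
\int_\Omega c\,\xi\rd\omega=\int_\Omega c\,V'\rd\omega
&=\frac12\iint_{\Omega^2}(c_1-c_2)W'(x_1-x_2)\rd\omega_1\rd\omega_2\\
&\ge\frac\kappa2\iint_{\Omega^2}(c_1-c_2)^2\rd\omega_1\rd\omega_2=\kappa\|c\|^2 .
\end{split}
\]
The last equality holds because $\int_\Omega c\rd\omega=\int x\rho\rd x=0$. The left side is at most $\|c\|D^{1/2}$.
\end{proof}

The next lemma is the convexity that underlies \cite[Proposition 2.4]{DYY}. We verify it by a direct computation.

\begin{lemma}\label{lem_convex}
The following function is convex on $(0,\infty)^2$:
\[
K(f,g)=\frac14\int_{-1}^1\int_{-1}^1W\Big(\frac uf-\frac vg\Big)\rd u\rd v .
\]
\end{lemma}

\begin{proof}
Let $r=1/f$, $s=1/g$ and $W_\pm=W(r\pm s)$, and let $G$ be an even function with $G''=W$. Then $K=\frac{fg}2\big(G(r+s)-G(r-s)\big)$. For any $\phi\in C^2$, the first two derivatives of $f\mapsto f\phi(1/f)$ are $\phi(r)-r\phi'(r)$ and $r^3\phi''(r)$. Using also $(G-zG')'=-zW$, we get
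\[
K_{ff}=\frac{r^3}{2s}(W_+-W_-)\ge0,\qquad K_{gg}=\frac{s^3}{2r}(W_+-W_-)\ge0,
\]
\[
K_{fg}=\frac{rs}2(W_++W_-)-\frac12\int_{|r-s|}^{r+s}zW(z)\rd z .
\]
Since $W$ increases on $[0,\infty)$ and $\int_{|r-s|}^{r+s}z\rd z=2rs$, the last integral lies between $2rsW_-$ and $2rsW_+$. Therefore $|K_{fg}|\le\frac{rs}2(W_+-W_-)=(K_{ff}K_{gg})^{1/2}$.
\end{proof}

Finally, the top layers of the steady state are not too narrow. Let $a=\rho_\infty(0)$, and write $\{\rho_\infty>k\}=(-b(k),b(k))$ for $0<k<a$.

\begin{lemma}\label{lem_top}
The integral $\int_0^a b(k)^{-1}\rd k$ is finite.
\end{lemma}

\begin{proof}
Let $V_\infty=W*\rho_\infty$. The total variation of $\rho_\infty$ is $2a$, so the odd function $V_\infty'=W'*\rho_\infty$ is $2La$-Lipschitz. Since $P(\rho_\infty)+V_\infty$ is constant on the support of $\rho_\infty$,
\[
a^{m-2}(a-k)\le P(a)-P(k)=V_\infty(b(k))-V_\infty(0)\le La\,b(k)^2 .
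\]
Thus $b(k)^{-1}\le C(a-k)^{-1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_diss}}

\begin{proof}
{\bf STEP 1}: the dilation factors. As in \cite{DYY}, we pair the heights of $\rho$ and $\rho_\infty$ that have equal mass below them. That is, we define an increasing bijection $\tau:(0,\max\rho)\to(0,a)$ by $\int_0^h\ell=\int_0^{\tau(h)}2b$. For every Borel function $\Phi\ge0$,
\begin{equation}\label{push}
\int_\Omega\Phi(\tau(h))\rd\omega=\int_0^{\max\rho}\Phi(\tau(h))\,\ell(h)\rd h=\int_0^a\Phi(k)\,2b(k)\rd k .
\end{equation}
Define on $\Omega$ the function
\[
\theta=\frac{r}{b(\tau(h))},
\]
which is constant on each layer. Formula \eqref{push} yields three properties.
\begin{itemize}
\item[(i)] We have $\|\theta\|^2\le2R^2\int_0^ab(k)^{-1}\rd k$. By Lemma \ref{lem_top}, $\|\theta-1\|\le A$ for a constant $A$ depending only on $R$, $W$ and $m$.
\item[(ii)] On a layer at height $h$, the variable $y/\theta$ is uniformly distributed on $\{\rho_\infty>\tau(h)\}$. So on $\Omega$ it has density $\int_0^a\chi_{\{\rho_\infty>k\}}\rd k=\rho_\infty$.
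\item[(iii)] A component is no longer than the whole superlevel set, so $2r\le\ell(h)$. Hence, for $(x,h)\in\Omega$,
\[
\int_0^h\theta(x,s)\rd s\le\int_0^h\frac{\ell(s)}{2b(\tau(s))}\rd s=\tau(h).
\]
\end{itemize}

{\bf STEP 2}: the internal energy. By \eqref{push}, $\cS[\rho_\infty]=\int_\Omega P(\tau(h))\rd\omega$. We use in turn the convexity of $P$, property (iii) with $P'\ge0$, Fubini's theorem, and \eqref{pressure}:
\begin{equation}\label{Sest}
\begin{split}
\cS[\rho_\infty]-\cS[\rho]&\ge\int_\Omega P'(h)\big(\tau(h)-h\big)\rd\omega\\
&\ge\int\!\!\int_0^{\rho(x)}P'(h)\int_0^h\big(\theta(x,s)-1\big)\rd s\rd h\rd x\\
&=\int_\Omega(\theta-1)\big(p-P(h)\big)\rd\omega=-\int_\Omega(\theta-1)\,y\,p'\rd\omega .
\end{split}
\end{equation}

{\bf STEP 3}: the interaction energy. On a product of two layers,
\[
\langle W(y_1/\theta_1-y_2/\theta_2)\rangle=K(\theta_1/r_1,\theta_2/r_2).
\]
By Lemma \ref{lem_convex}, this function of $(\theta_1,\theta_2)$ lies above its tangent plane at $(1,1)$, which is
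\[
\Big\langle W(y_1-y_2)-\big((\theta_1-1)y_1-(\theta_2-1)y_2\big)W'(y_1-y_2)\Big\rangle .
\]
Let $U(z)=\int_\Omega W(z-y)\rd\omega$ be the potential generated by the centered layers. Integrating over $\Omega^2$ and using (ii), we get
\begin{equation}\label{Itan}
\cI[\rho_\infty]\ge\frac12\iint_{\Omega^2}W(y_1-y_2)\rd\omega_1\rd\omega_2-\int_\Omega(\theta-1)\,y\,U'(y)\rd\omega .
\end{equation}

It remains to undo the centering. We have
\[
|W(y_1-y_2)-W(x_1-x_2)|\le L(|c_1|+|c_2|).
\]
So the first term on the right of \eqref{Itan} is at least $\cI[\rho]-L\|c\|$. For the same reason, on each layer the Lipschitz function $F(x)=U(x-c)-V(x)$ satisfies $|F|\le L(|c|+\|c\|)$. By \eqref{ibp},
\[
\big|\big\langle y\,(U'(y)-V'(x))\big\rangle\big|\le2L(|c|+\|c\|).
\]
With (i) and the Cauchy--Schwarz inequality, \eqref{Itan} becomes
\begin{equation}\label{Iest}
\cI[\rho_\infty]-\cI[\rho]\ge-\int_\Omega(\theta-1)\,y\,V'(x)\rd\omega-L(1+4A)\|c\| .
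\end{equation}

Adding \eqref{Sest} and \eqref{Iest}, and using $|y|\le R$ and Lemma \ref{lem_center}, we conclude that
\[
E[\rho]-E_\infty\le\int_\Omega(\theta-1)\,y\,\xi\rd\omega+L(1+4A)\|c\|
\le\Big(AR+\frac{L(1+4A)}\kappa\Big)D^{1/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm_main}}

\begin{proof}
The function $e(t)=E(t)-E_\infty$ is finite, non-negative and non-increasing. By Theorem \ref{thm_supp} and evenness, Theorem \ref{thm_diss} applies to $\rho(t,\cdot)$ with the same $R$ for all $t$. Together with \eqref{EDI}, it gives
\[
e'(t)\le-D[\rho(t,\cdot)]\le-C_R^{-2}e(t)^2\quad\text{for a.e. }t .
\]
If $e(t)>0$, then $1/e$ is non-decreasing on $[0,t]$ and has derivative at least $C_R^{-2}$ almost everywhere there. Hence $1/e(t)\ge1/e(0)+t/C_R^2$, which proves \eqref{rate}. The last assertion of the theorem follows because $\gamma>1$.
\end{proof}

\begin{remark}
It also follows that $\rho(t,\cdot)\to\rho_\infty$ in $L^m(\R)$ as $t\to\infty$; in \cite{Shu} the densities are shown to converge only along a sequence of times. Indeed, the trajectory is bounded in $L^m(-R,R)$. Along a weakly convergent sequence $\rho(t_n,\cdot)$ with $t_n\to\infty$, the functional $\cI$ is continuous and $\cS$ is lower semicontinuous. The limit is thus an even minimizer, so it equals $\rho_\infty$. Then $\cS[\rho(t_n,\cdot)]\to\cS[\rho_\infty]$, and the uniform convexity of $L^m$ makes the convergence strong.
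\end{remark}

\section{Conclusion}

The equilibration theorem of \cite{Shu} follows from one barrier and one convexity inequality. Symmetry, the sub-critical condition {\bf (A6)} and the condition $m>\alpha$ are needed only for the barrier. Any other hypothesis that keeps the support of a centered solution bounded would give the same rate.

We have not tried to optimize the rate $1/t$. As observed in \cite{Shu}, the finer dissipation estimate stated as Theorem 3.6 there gives exponential decay once the support is known to be uniformly bounded, and Theorem \ref{thm_supp} supplies this bound. That estimate is neither used nor reproved here.

\end{document}
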